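\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.25in]{geometry}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\Sg}{\mathsf S}
\newcommand{\GG}{\mathsf G}
\newcommand{\VV}{\mathsf V}
\newcommand{\Z}{\mathsf Z}
\newcommand{\B}{\mathsf B}
\newcommand{\KK}{\mathsf K}
\newcommand{\M}{\mathsf M_n}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\sgn}{\mathsf{sgn}}
\newcommand{\dimm}{\mathsf{dim}\,}
\newcommand{\half}{\frac12}
\newcommand{\ot}{\otimes}
\newcommand{\lam}{\lambda}
\newcommand{\stir}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\title{\textmd{Leading words in Specht modules and\\
dimensions of irreducible modules for partition algebras}}
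\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The centralizer algebra $\Z_k(n)$ of the symmetric group $\Sg_n$ on the $k$th
tensor power of its permutation module is a quotient of the partition algebra.
Using Young's rule, Benkart, Halverson, and Harman expressed the dimensions of
the irreducible modules for $\Z_k(n)$ and $\Z_{k+\half}(n)$ through Stirling
numbers and Kostka numbers. We prove their theorem, for all $n\ge1$ and $k\ge0$,
directly from the definition of a Specht module. A short argument with leading
words takes the place of Young's rule. The branching rule, the standard basis
theorem, characters, and tableau insertion are not needed either.
\end{abstract}

\section{Introduction}

Let $\M$ be the $n$-dimensional permutation module of $\Sg_n$ over $\CC$. The
algebras
\[
\Z_k(n):=\End_{\Sg_n}(\M^{\ot k})\qquad\text{and}\qquad
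\Z_{k+\half}(n):=\End_{\Sg_{n-1}}(\M^{\ot k})
\]
are quotients of partition algebras, which originate in work of Martin \cite{M}
and Jones \cite{Jo} on the Potts model (see \cite{HR}). The irreducible
$\Z_k(n)$-modules $\Z_{k,n}^\lam$ correspond to the Specht modules $\Sg_n^\lam$
that occur in $\M^{\ot k}$. The main theorem of Benkart, Halverson, and Harman
\cite[Thm.~5.5]{BHH} says that
\begin{equation}\label{eq:intro}
\dimm\Z_{k,n}^\lam=\sum_{t=0}^n\stir kt f^{\lam/[n-t]},
\end{equation}
where $\stir kt$ is a Stirling number of the second kind and $f^{\lam/[n-t]}$
counts standard skew tableaux. It also gives the analogous formula at level
$k+\half$ and the dimensions of both algebras.

In this note, we
\begin{itemize}
\item show that the leading words of the $\Sg_m$-fixed vectors of $\Sg_n^\lam$
are the lattice words beginning with $m$ ones (Proposition~\ref{P:lead});
\item obtain all four parts of the theorem from this fact and one orbit count,
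which treats the levels $k$ and $k+\half$ together (Theorem~\ref{T:main}).
\end{itemize}
From representation theory we assume only what is needed to state the theorem:
Maschke's theorem, Schur's lemma, and the fact that the Specht modules are the
irreducible $\Sg_n$-modules.

The proof in \cite{BHH}, which is also presented in \cite{BH}, splits
$\M^{\ot k}$ into orbits and applies Young's rule to each. It then reaches level
$k+\half$ by a binomial expansion and a Stirling number identity. Formula
\eqref{eq:intro} appears earlier, in probabilistic form, in work of Fulman
\cite[Thm.~3.3]{F}, who uses characters, inclusion-exclusion, and the branching
rule; for the range $n\ge k+\lam_2$, see also \cite{GC,D}. A third approach uses
the branching rule to turn multiplicities into numbers of walks in Young's
lattice. These walks can be counted by tableau insertion \cite[Sec.~5.3]{BHH} or
by the identity $(UD)^k=\sum_t\stir kt U^tD^t$ of \cite[Prop.~4.9]{St}, which is
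also the basis of the recent paper \cite{WY}.

Each of these proofs rests on Young's rule or the branching rule, and that is
where the substance of \eqref{eq:intro} lies (see Remark~\ref{R:equiv}). The
usual proofs of those rules go through the Garnir relations and the standard or
semistandard basis theorem \cite[Secs.~2.5--2.11]{Sa}, or through symmetric
functions. Our simplification is to replace all of this by the one-page argument
of Section~\ref{S:words}. We keep the orbit decomposition of \cite{BHH}.

The ingredients of Section~\ref{S:words} are classical. The triangularity of
standard polytabloids and of their symmetrizations is the easy half of the two
basis theorems \cite[Secs.~8,~13]{Ja}, and \eqref{eq:kill} is the easy half of
the kernel intersection theorem \cite[Cor.~17.18]{Ja}. Inequality \eqref{eq:dom}
is the $\mathfrak{sl}_2$ argument familiar from Sperner theory (compare
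\cite{P}). Taking the leading coefficient of a highest weight vector in a tensor
product is a standard device of Lie theory, and lattice words play the same role
for crystals \cite{KN}. What we contribute is their combination into a direct
proof of the dimension formulas. All of these ingredients are proved below.

\section{Orbits and dimensions}

Let $\GG$ be a finite group acting on a finite set $X$, and let $\CC X$ be the
permutation module. By Maschke's theorem and Schur's lemma, $\End_\GG(\CC X)$ has
one irreducible module for each irreducible $\GG$-module $\VV$ occurring in
$\CC X$. Its dimension is the multiplicity of $\VV$, which is
$\dimm\Hom_\GG(\CC X,\VV)$.

A homomorphism $\varphi:\CC X\to\VV$ is determined on the orbit of $x$ by the
rule $\varphi(gx)=g\varphi(x)$, and this rule is consistent exactly when
$\varphi(x)$ is fixed by the stabilizer $\GG_x$. Thus, with $x$ running over
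orbit representatives and a superscript denoting fixed vectors,
\begin{equation}\label{eq:hom}
\dimm\Hom_\GG(\CC X,\VV)=\sum_x\dimm\VV^{\GG_x}.
\end{equation}
A matrix commutes with $\GG$ exactly when its entries are constant on the orbits
of $X\times X$. Thus, with $\CC$ the trivial module,
\begin{equation}\label{eq:end}
\dimm\End_\GG(\CC X)=\dimm\Hom_\GG\big(\CC(X\times X),\CC\big).
\end{equation}

\section{Specht modules and their fixed vectors}\label{S:words}

\subsection{Words and tableaux}

We work with linear combinations of words in the letters $1,2,3,\dots$,
multiplied by concatenation. A word has \emph{content} $\alpha$ if each letter
$i$ occurs $\alpha_i$ times. The group $\Sg_n$ acts on words of length $n$ by
$(\sigma w)_a=w_{\sigma^{-1}(a)}$, and its subgroup $\Sg_m$ permutes the first
$m$ positions. The group $\Sg_0$ is trivial.

Let $\lam\vdash n$, and let $T$ be a tableau of shape $\lam$ containing each of
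$1,\dots,n$ once. Let $w_T$ be the word whose $a$th letter is the number of the
row containing $a$, counted from the top, and let $C_T\subseteq\Sg_n$ be the
subgroup preserving each column. The \emph{Specht module} $\Sg_n^\lam$ is the
span, over all such $T$, of the vectors
\[
e_T=\sum_{\gamma\in C_T}\sgn(\gamma)\,\gamma w_T .
\]
This is the usual definition, with tabloids written as words. These modules form
a complete list of the irreducible $\Sg_n$-modules \cite[Thm.~2.4.6]{Sa}.

A \emph{lattice word} is a word in which every prefix has weakly decreasing
content. Listing the positions of the letter $i$ along row $i$ shows that the
lattice words of content $\lam$ correspond bijectively to the standard tableaux
$T$ of shape $\lam$, via $w=w_T$.

For words of equal length, put $w'<w$ if $w'$ has the smaller letter at the
\emph{last} position where they differ. The \emph{leading word} of a nonzero
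vector is the largest word occurring in it. By row reduction, the dimension of a
subspace of $\Sg_n^\lam$ is the number of distinct leading words of its nonzero
vectors.

\subsection{Leading words of fixed vectors}

Let $E_i$ be the linear map sending a word to the sum of all words obtained from
it by changing one letter $i+1$ to $i$. It commutes with permutations of
positions. Each word in $E_iw_T$ has the letter $i$ at two positions lying in one
column of $T$. Such a word is fixed by a transposition in $C_T$, so it is killed
by $\sum_{\gamma\in C_T}\sgn(\gamma)\gamma$. Hence
\begin{equation}\label{eq:kill}
E_i\,\Sg_n^\lam=0\qquad\text{for all }i.
\end{equation}

Take the words to be orthonormal. The adjoint $F_i$ of $E_i$ then changes one
letter $i$ to $i+1$ in all possible ways. On words of content $\alpha$, the
operator $E_iF_i-F_iE_i$ is the scalar $\alpha_i-\alpha_{i+1}$, since the terms
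that alter two different positions cancel. So if $u$ is a combination of words of
content $\alpha$ and $E_iu=0$, then
\begin{equation}\label{eq:dom}
(\alpha_i-\alpha_{i+1})\,\|u\|^2=\langle E_iF_iu,u\rangle=\|F_iu\|^2\ge0 .
\end{equation}

\begin{prop}\label{P:lead}
Let $\lam\vdash n$ and $0\le m\le n$. The leading words of the nonzero
$\Sg_m$-fixed vectors of $\Sg_n^\lam$ are exactly the lattice words of content
$\lam$ whose first $m$ letters equal $1$.
\end{prop}

\begin{proof}
Let $v$ be such a vector, and cut its leading word anywhere as $w=yz$. Grouping
the words of $v$ by their suffixes of the same length as $z$, we have
\[
v=uz+\sum_{z'<z}u_{z'}z',
\]
where $u$ is a nonzero combination of rearrangements of $y$. Lowering a letter of
a suffix makes that suffix smaller, so the part of $E_iv$ ending in $z$ is
$(E_iu)z$. By \eqref{eq:kill}, $E_iu=0$ for all $i$. By \eqref{eq:dom}, the
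content of $y$ is weakly decreasing. Hence $w$ is a lattice word. When $y$ has
length $m$, the vector $u$ is fixed by $\Sg_m$, so all its words have the same
coefficient and nothing cancels in $E_iu$. Thus $y$ contains no letter $i+1$ with
$i\ge1$, and so consists of ones.

Conversely, suppose that $T$ is standard and that the first $m$ letters of $w_T$
equal $1$. The vector
\[
v_T=\sum_{\sigma\in\Sg_m}\sigma e_T
=\sum_{\sigma\in\Sg_m}\ \sum_{\gamma\in C_T}\sgn(\gamma)\,\sigma\gamma w_T
\]
lies in $\Sg_n^\lam$ and is fixed by $\Sg_m$. The terms with $\gamma=1$
contribute $m!\,w_T$. For $\gamma\ne1$, let $a$ be the largest number moved by
$\gamma$. Then $\gamma^{-1}(a)<a$ lies above $a$ in its column, so $\gamma w_T$
has a smaller letter than $w_T$ at position $a$ and agrees with $w_T$ after it.
As $a$ is not in the first row, $a>m$, and the same is therefore true of
$\sigma\gamma w_T$. Hence $v_T$ has leading word $w_T$.
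\end{proof}

\section{Dimension formulas for the centralizer algebras}

\subsection{Set partitions and tableau numbers}

We write $\stir kt$ for the number of set partitions of $\{1,\dots,k\}$ with $t$
blocks, so that $\stir00=1$. Let $\B(k,n)=\sum_{t=0}^n\stir kt$. For $n\ge k$,
this is the Bell number $\B(k)$.

For $\lam\vdash n$, let $\lam^\#=[\lam_2,\lam_3,\dots]$, with missing parts read
as $0$. Let $f^\lam$ and $f^{\lam/[m]}$ be the numbers of standard tableaux of
the indicated shapes, where $f^{\lam/[m]}=0$ if $m>\lam_1$. The Kostka number
$\KK_{\lam,[n-t,1^t]}$ is the number of semistandard tableaux of shape $\lam$
with $n-t$ zeros and one each of $1,\dots,t$. The zeros must begin the first row,
so this number is $f^{\lam/[n-t]}$. The same number counts the standard tableaux
of shape $\lam$ with $1,\dots,n-t$ in the first row. Proposition~\ref{P:lead}
therefore gives
\begin{equation}\label{eq:fixed}
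\dimm(\Sg_n^\lam)^{\Sg_{n-t}}=f^{\lam/[n-t]}=\KK_{\lam,[n-t,1^t]}
\qquad(0\le t\le n).
\end{equation}
This vanishes for $t<|\lam^\#|$. If $|\lam^\#|\le t\le n-\lam_2$, then the first
row of $\lam/[n-t]$ shares no column with the lower rows, which may thus receive
any $|\lam^\#|$ of the $t$ entries. Hence
\begin{equation}\label{eq:split}
f^{\lam/[n-t]}=\binom t{|\lam^\#|}f^{\lam^\#}
\qquad(|\lam^\#|\le t\le n-\lam_2).
\end{equation}

\subsection{Main result}

Let $\Z_{k,n}^\lam$ and $\Z_{k+\half,n}^\mu$ be the irreducible modules for
$\Z_k(n)$ and $\Z_{k+\half}(n)$ corresponding to $\Sg_n^\lam$ and
$\Sg_{n-1}^\mu$. We take them to be zero when the Specht module does not occur in
$\M^{\ot k}$.

\begin{thm}[{\cite[Thm.~5.5]{BHH}}]\label{T:main}
Let $k\ge0$ and $n\ge1$.
\begin{itemize}
\item[{\rm(a)}] For $\lam\vdash n$,
\begin{align*}
\dimm\Z_{k,n}^\lam
&=\sum_{t=0}^n\stir kt\KK_{\lam,[n-t,1^t]}
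 =\sum_{t=|\lam^\#|}^n\stir kt f^{\lam/[n-t]}\\
&=f^{\lam^\#}\sum_{t=|\lam^\#|}^{n-\lam_2}\stir kt\binom t{|\lam^\#|}
 +\sum_{t=n-\lam_2+1}^n\stir kt f^{\lam/[n-t]}.
\end{align*}
\item[{\rm(b)}] For $\mu\vdash n-1$,
\begin{align*}
\dimm\Z_{k+\half,n}^\mu
&=\sum_{t=0}^{n-1}\stir{k+1}{t+1}\KK_{\mu,[n-1-t,1^t]}
 =\sum_{t=|\mu^\#|}^{n-1}\stir{k+1}{t+1}f^{\mu/[n-1-t]}\\
&=f^{\mu^\#}\sum_{t=|\mu^\#|}^{n-1-\mu_2}\stir{k+1}{t+1}\binom t{|\mu^\#|}
 +\sum_{t=n-\mu_2}^{n-1}\stir{k+1}{t+1}f^{\mu/[n-1-t]}.
\end{align*}
\item[{\rm(c)}] $\dimm\Z_k(n)=\dimm\Z_{2k,n}^{[n]}=\B(2k,n)$, which is $\B(2k)$
if $n\ge2k$.
\item[{\rm(d)}] $\dimm\Z_{k+\half}(n)=\dimm\Z_{2k+\half,n}^{[n-1]}=\B(2k+1,n)$,
which is $\B(2k+1)$ if $n\ge2k+1$.
\end{itemize}
\end{thm}

\begin{remark}
The last line of (b) corrects two misprints in the May 2016 version of
\cite{BHH}, which has $t+t$ for $t+1$ and the upper limit $n$ for $n-1$.
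\end{remark}

\begin{proof}
Let $j\in\{0,1\}$ and $\GG=\Sg_{n-j}$. We have $\M^{\ot k}=\CC X$ with
$X=\{1,\dots,n\}^k$, where $\GG$ acts on the values of the entries. When $j=1$,
append to every tuple an extra entry equal to $n$. Two tuples then lie in the same
$\GG$-orbit exactly when equality of entries defines the same set partition of
$\{1,\dots,k+j\}$, and every set partition with at most $n$ blocks arises. A
tuple with $t+j$ blocks uses $t$ of the values $1,\dots,n-j$, so its stabilizer
is conjugate in $\GG$ to $\Sg_{n-j-t}$. By \eqref{eq:hom},
\begin{equation}\label{eq:orbits}
\dimm\Hom_\GG(\M^{\ot k},\VV)
=\sum_{t=0}^{n-j}\stir{k+j}{t+j}\,\dimm\VV^{\Sg_{n-j-t}} .
\end{equation}
Take $\VV$ to be a Specht module for $\GG$ and substitute \eqref{eq:fixed} and
\eqref{eq:split}, with $n-j$ in place of $n$. This gives (a) for $j=0$ and (b)
for $j=1$. Taking $\VV$ to be the trivial module $\Sg_{n-j}^{[n-j]}$ and
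replacing $k$ by $2k$ gives (c) and (d), by \eqref{eq:end}.
\end{proof}

\begin{remark}\label{R:equiv}
By \eqref{eq:hom}, formula \eqref{eq:fixed} is Young's rule for the type
$[n-t,1^t]$. The matrix $\big(\stir kt\big)_{0\le k,t\le n}$ is unitriangular, so
\eqref{eq:orbits} shows that part (a), taken for all $k$, is equivalent to this
case of the rule. This is why we have proved \eqref{eq:fixed} and not quoted it.
\end{remark}

\subsection{A dimension example}

\begin{example}
The lattice words of content $[2,2]$ are $1122$ and $1212$. They are the leading
words of the vectors
\[
1122-2112-1221+2211\qquad\text{and}\qquad 1212-2112-1221+2121
\]
in $\Sg_4^{[2,2]}$. Counting initial ones, we see that the $\Sg_m$-fixed
subspaces have dimensions $2,2,1,0,0$ for $m=0,1,2,3,4$. Hence
\[
\dimm\Z_{k,4}^{[2,2]}=\stir k2+2\stir k3+2\stir k4 .
\]
For $k=2,3,4$ this gives $1,5,21$, in agreement with the Bratteli diagram in
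\cite[Fig.~1]{BHH}.
\end{example}

\end{document}
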